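\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pro}{\operatorname{pro}}
\newcommand{\RPP}{\operatorname{RPP}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\rect}{\operatorname{rect}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\eps}{\varepsilon}

\title[Promotion-Invariant Reverse Plane Partitions]{Promotion-Invariant Reverse Plane Partitions via Affine Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rhoades proved that the rectangular tableaux fixed by a power of promotion are equinumerous with ribbon tableaux, and asked for a bijection. We construct a canonical one by showing that the fixed points form a tensor product of Kirillov--Reshetikhin crystals, and we use it to describe the fixed points of every power of promotion on the bounded reverse plane partitions of all minuscule posets of classical type.
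\end{abstract}

\maketitle

A reverse plane partition of height $N$ on a finite poset $\sP$ is an order-reversing map $\sP\to\{0,1,\ldots,N\}$. When $\sP$ is minuscule, the set $\RPP(\sP,N)$ of these maps carries a piecewise-linear permutation $\pro$, called \textit{promotion}. Garver, Patrias, and Thomas \cite{GPT} used quiver representations to prove that $\pro^h$ is the identity, where $h$ is the Coxeter number. The next question is which reverse plane partitions return sooner. For a rectangle, their number was found by Rhoades.

\begin{theorem}\cite{Rho}\label{thm:rhoades}
Let $a+b=dk$. The number of elements of $\RPP([a]\times[b],N)$ fixed by $\pro^k$ is the value at a primitive $d$th root of unity of
\[\prod_{i=1}^a\prod_{j=1}^b\frac{1-q^{N+i+j-1}}{1-q^{i+j-1}}.\]
It is also the number of semistandard $d$-ribbon tableaux of shape $a\times N$ with entries at most $k$.
\end{theorem}

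Rhoades obtained this by computing a trace in the dual canonical basis, and he raised the problem of finding a bijection with ribbon tableaux. The theorem, or its version for standard tableaux, has since been reproved using the Wronski map by Purbhoo \cite{Pur}, the geometric Satake correspondence by Fontaine and Kamnitzer \cite{FK}, and cluster duality by Shen and Weng \cite{SW}. These proofs count the fixed points without constructing them. Fixed standard tableaux have been described for two or three rows by Petersen, Pylyavskyy, and Rhoades \cite{PPR}, for the shortest orbits by Purbhoo and Rhee \cite{PR}, and in further cases, chiefly when $d$ is large compared with the number of rows, by Ahlbach \cite{Ahl}. To our knowledge, no bijection was known in general.

Hopkins \cite{Hop1} conjectured that the first assertion of Theorem~\ref{thm:rhoades} extends to every minuscule poset, and Rush \cite{Rush} reports that this has now been confirmed. This, too, is a statement about the number of fixed points.

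In this paper, we determine the fixed points themselves. For every rectangle, height, and power of promotion, we give a bijection from the fixed points to $d$-tuples of reverse plane partitions on smaller rectangles; see Theorem~\ref{thm:main}. It commutes with promotion, it is characterized by three simple properties, and it solves the problem of Rhoades for both standard and semistandard tableaux. The proof does not use Theorem~\ref{thm:rhoades}, and so gives a bijective proof of it. In Section~\ref{sec:D}, we obtain bijections for the other two infinite families of minuscule posets. We do not treat the two exceptional posets; see Remark~\ref{rem:E}.

The bijection is an isomorphism of affine crystals. To construct it, we take one family of difference operators and give it two systems of coordinates. Tropicalizing in the first produces the fixed points, and tropicalizing in the second produces the $d$-tuples.

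\section{Minuscule posets and tableaux}\label{sec:tableaux}

The \textit{toggle} at $\mathsf x\in\sP$ replaces the value $\rho(\mathsf x)$ of $\rho\in\RPP(\sP,N)$ by
\[\max_{\mathsf x\lessdot\mathsf y}\rho(\mathsf y)+\min_{\mathsf y\lessdot\mathsf x}\rho(\mathsf y)-\rho(\mathsf x),\]
where an empty maximum is $0$ and an empty minimum is $N$. A minuscule poset is partitioned into chains indexed by the vertices of its Dynkin diagram. These are the $\tau$-orbits of \cite{GPT}, and we call them \textit{files}. Let $T_i$ toggle every element of file $i$. Promotion is the product of the $T_i$ in some order. Since the Dynkin diagram is a tree, different orders give conjugate permutations, so we may use whichever is convenient.

In type $A_{n-1}$ the poset is a rectangle $[a]\times[b]$ with $a+b=n$. We index it so that $\rho(r,u)$ weakly decreases in $r$ and weakly increases in $u$. File $i$ is given by $r+u-1=i$, and we put $\pro=T_{n-1}\cdots T_1$. We identify $\rho$ with the semistandard tableau of shape $a\times N$ (that is, $a$ rows of length $N$) in the letters $1,\ldots,n$ whose row $r$ has $\rho(r,u)$ entries at most $r+u-1$. Then $\pro$ deletes the $1$'s, rectifies, lowers each letter by one, and fills the vacated boxes with $n$'s. Moreover, \textit{evacuation} $T_1(T_2T_1)\cdots(T_{n-1}\cdots T_1)$ sends $\rho$ to
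\begin{equation}\label{eq:evac}
(r,u)\longmapsto N-\rho(a+1-r,b+1-u).
\end{equation}
See \cite{KB,Rho,Hop2}. Replacing each column by its complement in $[n]$ and reversing the order of the columns gives a tableau $\theta\rho$ of shape $b\times N$. We have $\theta\rho(u,r)=N-\rho(r,u)$, so $\theta$ commutes with every $T_i$.

Given rectangles $R_1,\ldots,R_d$, place them corner to corner from northeast to southwest, and let $B_n(R_1,\ldots,R_d)$ be the set of semistandard tableaux of this skew shape in the letters $1,\ldots,n$. Its elements are tuples $U=(U_1,\ldots,U_d)$, and $\pro$ acts on each $U_j$ separately.

We use some standard properties of jeu de taquin; see \cite{Hai,vL}. Rectification $\rect$ commutes with standardization $\std$ and preserves descent sets. If $U$ has $\alpha_1$ letters $1$, then $\std(\pro U)=\pro^{\alpha_1}\std(U)$. Two skew tableaux of the same shape are \textit{dual equivalent} if every sequence of slides changes their shapes in the same way, a condition that depends only on their standardizations. On standard tableaux, transposition respects rectification, promotion, and dual equivalence.

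\section{Affine crystals}

Let $n\ge2$ and $B=B_n(R_1,\ldots,R_d)$. For $1\le i<n$, we have the usual mutually inverse partial maps $e_i$ and $f_i$ on $B$. Let $\eps_i(U)$ and $\varphi_i(U)$ be the number of times they can be applied to $U$. The difference $\varphi_i(U)-\eps_i(U)$ is the number of $i$'s minus the number of $(i+1)$'s.

The bracketing rule takes the following form. List the elements of file $i$ in the $d$ factors from top to bottom. The $p$th of them belongs to a row of $U$, and we set
\begin{equation}\label{eq:h}
h_p=\#\{(i+1)\text{'s in or above this row}\}-\#\{i\text{'s strictly above this row}\}.
\end{equation}
Then $\eps_i(U)=\max_p h_p$. If this is positive, $e_i$ adds $1$ to the reverse plane partition entry at the first $p$ where the maximum is attained.

On any skew shape, the connected components for $e_1,\ldots,e_{n-1}$ are the dual equivalence classes, and $\rect$ is the only content-preserving isomorphism from a component onto the set of all tableaux of a straight shape \cite{vL}.

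Put $e_0=\pro e_1\pro^{-1}$ and $f_0=\pro f_1\pro^{-1}$. By a theorem of Shimozono \cite{Shi}, this makes $B$ a tensor product of \textit{Kirillov--Reshetikhin crystals} of type $A_{n-1}^{(1)}$, and $\pro e_{i+1}=e_i\pro$ for all $i\in\ZZ/n$. Operators whose indices are distinct and not adjacent modulo $n$ commute and preserve each other's string lengths. The map $(U_1,\ldots,U_d)\mapsto(\theta U_d,\ldots,\theta U_1)$ exchanges $e_i$ and $f_i$. A rectangle that is empty or has $n$ rows contributes a factor with one element, and we call it \textit{trivial}. We need three further known facts.

\begin{theorem}\label{thm:KR}
The crystal $B$ has the following properties.
\begin{enumerate}
\item \cite{KMN1,Shi} Permuting $R_1,\ldots,R_d$ gives an isomorphic crystal.
\item \cite{AK,Oka} By repeatedly moving to an end of an $i$-string, with $i\in\ZZ/n$, one can pass from any element to the \emph{top} element, in which row $r$ of each $U_j$ is filled with $r$'s.
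\item \cite{JMMO,KMN1,KMN2} Suppose that there are nontrivial rectangles and that all of them have width $s$. Let $(\Lambda_i)_{i\in\ZZ/n}$ be nonnegative integers with sum $s$, and call $U\mapsto e_iU$ a \emph{$\Lambda$-move} if $\eps_i(U)>\Lambda_i$. Then every sequence of $\Lambda$-moves is finite, and exactly one element admits no $\Lambda$-move.
\end{enumerate}
\end{theorem}

Part (2) is the simplicity of $B$, since a reachable element whose weight has the largest norm is extremal. Part (3) comes from perfectness, which says that $B(\Lambda)\otimes B$ is a connected highest weight crystal. The top element is the only one of its content, so (2) implies that $B$ has no automorphism other than the identity.

\section{Affine crystals and invariant reverse plane partitions}

Fix $a,b,N\ge1$ and a factorization $n=a+b=dk$. Let $\Fix$ be the set of $\rho\in B_n(a\times N)$ with $\pro^k\rho=\rho$. Every power of $\pro$ has the same fixed points as one of this form. For $1\le j\le d$, let $R_j=a_j\times N_j$, where
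\[a_j=\Big\lfloor\frac{a+d-j}{d}\Big\rfloor\qquad\text{and}\qquad N_j=\Big\lfloor\frac{N+j-1}{d}\Big\rfloor.\]
For $1\le\ell\le d$, the \textit{block} $\rho^{(\ell)}$ is the skew tableau formed by the letters $(\ell-1)k+1,\ldots,\ell k$ of $\rho$, renamed $1,\ldots,k$. We can now state what we prove.

\begin{theorem}\label{thm:main}
If $d$ divides neither $a$ nor $N$, then $\Fix$ is empty. Otherwise, there is exactly one bijection $\Phi:\Fix\to B_k(R_1,\ldots,R_d)$ with the following properties.
\begin{enumerate}
\item[(a)] The rectification of $\Phi(\rho)$ is $\rho^{(1)}$.
\item[(b)] $\Phi(\rho)$ and $\Phi(\rho')$ are dual equivalent if and only if each block of $\rho$ is dual equivalent to the corresponding block of $\rho'$.
\item[(c)] $\Phi(\pro\rho)=\pro\Phi(\rho)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In terms of reverse plane partitions, $\Phi$ is a promotion-equivariant bijection
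\[\RPP([a]\times[b],N)^{\pro^k}\longrightarrow\prod_{j=1}^d\RPP([a_j]\times[k-a_j],N_j).\]
\end{remark}

\begin{remark}
Rectifications of disconnected skew tableaux already appear in Ahlbach's construction \cite{Ahl}. The product also has a known geometric counterpart: the fixed locus of a power of the cyclic shift on a Grassmannian is a union of products of smaller Grassmannians. Fraser \cite{Fra} studied the totally positive part of this locus.
\end{remark}

The case $d=1$ is trivial, so we assume $d\ge2$. In Sections~\ref{sec:fold} and~\ref{sec:comb}, we restate the theorem in terms of crystals and explain how to compute $\Phi$. We prove it for $d\mid N$ in Sections~\ref{sec:ops} and~\ref{sec:trop}, and deduce the other cases in Section~\ref{sec:rest}.

\subsection{Folding}\label{sec:fold}
Let $k\ge2$. Since $\pro^k$ rotates the affine Dynkin diagram, we may fold the crystal in the usual way; compare \cite{NS}. For $i\in\ZZ/k$, put
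\[E_i=e_ie_{i+k}\cdots e_{i+(d-1)k}\qquad\text{and}\qquad F_i=f_if_{i+k}\cdots f_{i+(d-1)k}.\]
The factors commute, and on $\Fix$ we have $\eps_{i+k}=\eps_i$ and $\varphi_{i+k}=\varphi_i$. Hence $E_i$ and $F_i$ are mutually inverse partial maps on $\Fix$ with string lengths $\eps_i$ and $\varphi_i$, and $\pro E_{i+1}=E_i\pro$.

\begin{lemma}\label{lem:abc}
Let $k\ge2$, and let $d$ divide $a$ or $N$. A bijection $\Phi:\Fix\to B_k(R_1,\ldots,R_d)$ satisfies \textup{(a)--(c)} if and only if it is a crystal isomorphism, that is, $\Phi E_i=e_i\Phi$ for all $i\in\ZZ/k$. There is at most one such bijection.
\end{lemma}

\begin{proof}
For $\rho\in\Fix$, we have $\rect(\rho^{(\ell)})=(\pro^{(\ell-1)k}\rho)^{(1)}=\rho^{(1)}$. For $1\le i<k$, the operator $E_i$ acts as $e_i$ on every block. Let $C$ be the component of $\rho$ for these operators, and let $C'\supseteq C$ be the set of elements of $\Fix$ that are blockwise dual equivalent to $\rho$. Taking the first block maps $C$ onto the set of all tableaux with the shape of $\rho^{(1)}$. This map is injective on $C'$, because a block is determined by its dual equivalence class and its rectification. Thus $C=C'$, and taking the first block is a crystal isomorphism on $C$.

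It follows that (a) and (b) hold if and only if $\Phi E_i=e_i\Phi$ for $1\le i<k$. Here we use that a bijection with the latter property matches the contents of $\rho^{(1)}$ and $\Phi(\rho)$, as it preserves $\varphi_i-\eps_i$ and both tableaux have $aN/d$ boxes. Given (a) and (b), property (c) supplies the case $i=0$.

An isomorphism is unique because the target has no nontrivial automorphism. If $\Phi$ is an isomorphism, then so is $\pro^{-1}\Phi\pro$, which gives (c).
\end{proof}

\subsection{Combinatorial description}\label{sec:comb}
Suppose that $k\ge2$ and $N=ds$, so that every $N_j$ equals $s$. Put $m_i=s\lceil i/k\rceil$ and $o_j=a_1+\cdots+a_{j-1}$, and define
\begin{equation}\label{eq:base}
\rho^\circ(r,u)=m_u-m_{r-a},\qquad U_j^\circ(r,u)=m_{u-o_j}-m_{r-a_j-o_j}.
\end{equation}
These are reverse plane partitions of heights $N$ and $s$, because $m$ is weakly increasing and $m_{i+k}=m_i+s$.

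Given $\rho\in\Fix$, apply operators $E_i$ in any order for as long as possible, using $E_0$ only when $\eps_0>s$. We will see that this ends at $\rho^\circ$, and that if $E_{i_1},\ldots,E_{i_l}$ were applied in that order, then
\[\Phi(\rho)=f_{i_1}\cdots f_{i_l}U^\circ.\]
The inverse is computed in the same way. When $d\mid a$, one standardizes and transposes first, as explained in Section~\ref{sec:rest}.

\subsection{Difference operators}\label{sec:ops}
We now lift promotion and the crystal operators to rational maps. In other coordinates, the formulas of this subsection are due to Grinberg and Roby \cite{GR} and Frieden \cite{Fri}, and the rule for products is that of Berenstein and Kazhdan \cite{BK}. We derive them in the form we need. In this subsection only, $n\ge2$ and $a$ are arbitrary.

Let $K$ be a field containing $\CC$. An \textit{operator of order $a$ and period $n$} is a $\ZZ\times\ZZ$ matrix $L$ over $K$ such that
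\[L_{i+n,j+n}=L_{ij},\qquad L_{ij}=0\text{ unless }0\le i-j\le a,\qquad L_{i,i-a}=1,\qquad L_{ii}\ne0.\]
Its kernel in $K^\ZZ$ has dimension $a$. The action of $(y_i)\mapsto(y_{i+n})$ on the kernel is the \textit{monodromy} of $L$. We put
\[w_i(L)=(-1)^aL_{ii},\qquad \eta_i(L)=-L_{i+1,i}/L_{i+1,i+1},\qquad (\sigma L)_{ij}=L_{i+1,j+1}.\]

Let $A_i(\beta)$ be the identity matrix with $\beta$ added in each position $(l,l+1)$ with $l\equiv i\pmod n$. Suppose $1+\beta\eta_i\ne0$. A computation in a $2\times2$ diagonal block shows that $A_i(\beta')LA_i(-\beta)$ is lower triangular exactly when
\begin{equation}\label{eq:beta}
\beta'=\frac{w_i}{w_{i+1}}\cdot\frac{\beta}{1+\beta\eta_i}.
\end{equation}
It is then an operator of the same order and period. Its kernel is $A_i(\beta)\ker L$, so its monodromy is conjugate to that of $L$. For $\eta_i\ne0$ and $c\in K^\times$, we write $e_i^cL$ for the operator obtained with $\beta=(c^{-1}-1)/\eta_i$.

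The map $e_i^c$ also acts on factorizations $L=L_d\cdots L_1$. We replace $L_j$ by $A_i(\beta_{j+1})L_jA_i(-\beta_j)$, where $\beta_1=\beta$ and $\beta_{j+1}$ is given by \eqref{eq:beta} for $L_j$ and $\beta_j$. The functions $w_i$ are multiplicative. With $g_j=\prod_{l<j}w_i(L_l)/w_{i+1}(L_l)$, we have
\begin{equation}\label{eq:product}
\eta_i(L)=\sum_jg_j\,\eta_i(L_j),\qquad \beta_j=\frac{g_j\beta}{1+\beta\eta_i(L_{j-1}\cdots L_1)}.
\end{equation}
The first equation is matrix multiplication, and the second is \eqref{eq:beta} for $L_{j-1}\cdots L_1$.

For $0\le a\le n$ and $z\in K^\times$, let $X_{a,n}(z)$ be the variety of operators of order $a$ and period $n$ whose monodromy is the scalar $(-1)^{a-1}z^{-1}$. If $a=0$ or $a=n$, it is a single point, with $\eta_i=0$ and with $w_i=1$ or $w_i=z$, respectively.

Suppose $0<a<n$, and put $b=n-a$. A basis of $\ker L$ gives vectors $v_i\in K^a$ for $i\in\ZZ$. Write $[i_1,\ldots,i_a]$ for $\det(v_{i_1},\ldots,v_{i_a})$, and put
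\[D_i=[i-a+1,\ldots,i],\qquad M_r(i,j)=[i-a+r+1,\ldots,i,\ j-r+1,\ldots,j]\]
for $0\le r\le a$. Cramer's rule recovers $L$ from the $v_i$. It identifies $X_{a,n}(z)$ with the open subset of the Grassmannian $\mathrm{Gr}(a,n)$ where no $D_i$ vanishes, and it gives
\[w_i=D_{i-1}/D_i,\qquad \eta_i=[i-a+1,\ldots,i-1,i+1]/D_i.\]
The \textit{coordinates} of $L$ are
\[x(r,u)=M_{r-1}(0,i)/M_r(0,i),\qquad (r,u)\in[a]\times[b],\quad i=r+u-1.\]
In file $i$ we have $r_0<r\le r_1$, where $r_0=\max(0,i-b)$ and $r_1=\min(a,i)$. At the two ends,
\begin{equation}\label{eq:ends}
M_{r_0}(0,i)=z^{-r_0}D_0\qquad\text{and}\qquad M_{r_1}(0,i)=D_i.
\end{equation}

If $v_{1-a},\ldots,v_0$ is the standard basis, then up to signs and powers of $z$, the $M_r(0,i)$ with $r_0<r\le r_1$ are the contiguous minors of $(v_1\cdots v_b)$ that touch its top or right edge. Any nonzero values of these minors determine the entries one at a time. So the coordinates identify a dense open subset of $X_{a,n}(z)$ with $(K^\times)^{ab}$.

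To \textit{tropicalize} a subtraction-free expression, we replace $(+,\times,\div)$ by $(\min,+,-)$, the coordinates by the entries of a reverse plane partition, and $z$ by its height. By \eqref{eq:ends}, the tropicalization of $D_0/M_r(0,i)$ counts the letters at most $i$ in the first $r$ rows. In particular, that of $w_i$ counts the letters $i$.

\begin{lemma}\label{lem:shift}
In coordinates, $\sigma$ is obtained by applying, in files $1,\ldots,n-1$ successively, the involutions
\[x(r,u)\longmapsto\frac1{x(r,u)}\cdot\frac{x(r-1,u)+x(r,u+1)}{x(r+1,u)^{-1}+x(r,u-1)^{-1}}.\]
Terms outside the rectangle are omitted, an empty numerator is $z$, and an empty denominator is $1$. Hence $\sigma$ tropicalizes to $\pro$.
\end{lemma}

\begin{proof}
Put $P_r=M_r(1,i)$ and $Q_r=M_r(0,i+1)$, with $P_{-1}=Q_{a+1}=0$. For $r_0\le r\le r_1$, the three-term Pl\"ucker relation gives
\[M_r(0,i)\,M_r(1,i+1)=P_{r-1}Q_{r+1}+P_rQ_r.\]
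Divide the equation for $r-1$ by the one for $r$. The product of the $(r,u)$ coordinates of $L$ and $\sigma L$ is then
\[\frac{P_{r-2}/P_{r-1}+Q_{r-1}/Q_r}{Q_{r+1}/Q_r+P_r/P_{r-1}}.\]
The four ratios are the four terms in the statement, read from $\sigma L$ in file $i-1$ and from $L$ in file $i+1$. A term outside the rectangle vanishes, by our convention or because a determinant has proportional columns, with two exceptions. By \eqref{eq:ends}, these are $Q_0/Q_1=z$ at $(1,b)$ and $P_a/P_{a-1}=1$ at $(a,1)$.
\end{proof}

\begin{lemma}\label{lem:e}
Let $L=L_d\cdots L_1$ with $L_j\in X_{a_j,n}(z_j)$, where $0<a_j<n$ for some $j$; we allow a single factor. Fix $1\le i<n$, and list the coordinates in file $i$ of $L_1,\ldots,L_d$ from top to bottom as $\xi_1,\ldots,\xi_P$. There are Laurent monomials $y_1,\ldots,y_P$ in the coordinates and the $z_j$ with the following properties.
\begin{enumerate}
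\item $y_p$ tropicalizes to $-h_p$, and $\eta_i(L)=y_1+\cdots+y_P$.
\item $y_p$ is $(\xi_1\cdots\xi_{p-1})^2\xi_p$ times a monomial not involving file $i$.
\item $e_i^c$ changes only file $i$, where it multiplies $\xi_1\cdots\xi_p$ by
\[\frac{y_1+\cdots+y_P}{c^{-1}(y_1+\cdots+y_p)+y_{p+1}+\cdots+y_P}.\]
\end{enumerate}
Consequently, $1/\eta_i$ tropicalizes to $\eps_i$. If $c$ is given the tropical value $1$ or $-1$, then $e_i^c$ tropicalizes to $e_i$ or $f_i$, wherever the latter is defined.
\end{lemma}

\begin{proof}
Consider one factor first. Write $M_r=M_r(0,i)$, and let $M_r'$ be obtained from it by changing the last index from $i$ to $i+1$, with $M_0'=0$. Then $M'_{r_0}=0$ and $M'_{r_1}/M_{r_1}=\eta_i$. For $r_0<r\le r_1$, the three-term Pl\"ucker relation gives
\[\frac{M_r'}{M_r}-\frac{M'_{r-1}}{M_{r-1}}=\frac{M_{r-1}(0,i-1)\,M_r(0,i+1)}{M_{r-1}M_r}.\]
Take the right side to be $y_{r-r_0}$. Comparison with \eqref{eq:h} and \eqref{eq:ends} gives (1) and (2).

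The matrix $A_i(\beta)$ replaces $v_l$ by $v_l+\beta v_{l+1}$ for $l\equiv i$. This fixes $M_r(0,i')$ for $0\le i'\le n$ with $i'\ne i$, since any index $l\equiv i$ there is followed by $l+1$. It sends $M_r$ to $M_r+\beta M'_r$. Thus $\xi_1\cdots\xi_p$ is divided by $1+\beta(y_1+\cdots+y_p)$, which is (3).

For several factors, multiply the monomials of $L_j$ by $g_j$. Then (1) and (2) persist by \eqref{eq:product}. If the factors before $L_j$ contribute $y_1,\ldots,y_{p'}$ and $\xi_p$ belongs to $L_j$, the formula for $\beta_j$ shows that $\xi_{p'+1}\cdots\xi_p$ is divided by
\[\frac{1+\beta(y_1+\cdots+y_p)}{1+\beta(y_1+\cdots+y_{p'})}.\]
These ratios telescope to (3).

Finally, when $c$ has tropical value $1$, the factor in (3) tropicalizes to $1$ if the maximum of $h$ is attained at or before $p$, and to $0$ otherwise. This is the rule for $e_i$. The rule for $f_i$ follows, as $e_i^{1/c}$ is inverse to $e_i^c$.
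\end{proof}

\subsection{Two tropicalizations}\label{sec:trop}
Let $K=\kappa((t))$ for a field $\kappa\supseteq\CC$. For a tuple $x$ of nonzero elements of $K$, write $\val x$ and $\lc x$ for the tuples of their valuations and leading coefficients. We call $x$ \textit{generic} if the entries of $\lc x$ are algebraically independent over $\CC$. We call $x$ \textit{non-cancelling} if no nonzero polynomial with nonnegative real coefficients vanishes at $\lc x$. A rational map is \textit{positive} if its components are ratios of nonzero polynomials in $x$ and $t$ with nonnegative real coefficients. In its tropicalization, $t$ has value $1$ and constants have value $0$.

\begin{lemma}\label{lem:val}
Let $G$ be a positive map. If $x$ is non-cancelling, then $G(x)$ is defined and non-cancelling, and $\val G(x)$ is the tropicalization of $G$ evaluated at $\val x$. If $x$ is generic and $G$ has a positive inverse, then $G(x)$ is generic.
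\end{lemma}

\begin{proof}
In each polynomial defining $G$, the terms of least valuation contribute a nonzero polynomial in $\lc x$ with nonnegative coefficients, which does not vanish. This gives the valuations, and shows that $\lc G(x)$ is a subtraction-free function of $\lc x$. Hence $G(x)$ is non-cancelling. Applying this to $G^{-1}$ shows that $\lc x$ is a rational function of $\lc G(x)$, so algebraic independence is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $N=ds$ and $k\ge2$]
For $1\le j\le d$, put
\[\mu_j=\exp\big(\pi\sqrt{-1}\,(2j-a-1)/d\big),\qquad \zeta_j=(-1)^{a_j-1}\mu_j^{-1}.\]
The $\mu_j$ are distinct, and $\mu_j^d=(-1)^{a-1}$. Let $L_j\in X_{a_j,k}(\zeta_jt^s)$ and $L=L_d\cdots L_1$. The kernel of $L$ is filtered by the kernels of the $L_j\cdots L_1$, and translation by $k$ acts on the successive quotients by the distinct scalars $\mu_jt^{-s}$. It is therefore diagonalizable, with $d$th power $(-1)^{a-1}t^{-N}$. In other words, $L\in X_{a,n}(t^N)$. So we may take the coordinates of the factors, with period $k$, or those of $L$, with period $n$.

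Call $(L_1,\ldots,L_d)$ \textit{good} if
\begin{itemize}
\item the coordinates of the factors form a generic tuple, whose valuation is an element $U\in B_k(R_1,\ldots,R_d)$, and
\item the coordinates of $L$ form a non-cancelling tuple, whose valuation is an element $\rho\in B_n(a\times N)$.
\end{itemize}
Since $\sigma^kL=L$, Lemmas~\ref{lem:shift} and~\ref{lem:val} show that $\rho\in\Fix$. Let $\Gamma$ be the set of pairs $(\rho,U)$ that arise from good tuples. We will show that $\Gamma$ is the graph of a crystal isomorphism.

\smallskip\noindent\textit{Step 1: a good tuple exists.}
By the argument above, multiplication is a morphism of complex varieties
\[Y=\prod_jX_{a_j,k}(\zeta_j)\longrightarrow X_{a,n}(1),\]
and $Y$ is irreducible. We claim that the image contains a point with positive real coordinates, namely the cyclically symmetric point of the positive Grassmannian \cite{Kar}.

Put $\omega_l=\exp(\pi\sqrt{-1}\,(2l-a-1)/n)$ for $1\le l\le a$, and let $S$ be the shift $(Sy)_i=y_{i-1}$. The operator $\prod_l(S-\omega_l^{-1})$ has $v_i=(\omega_1^i,\ldots,\omega_a^i)$. By the Vandermonde formula,
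\[[i_1,\ldots,i_a]=\prod_{p<p'}2\sqrt{-1}\,\sin\frac{\pi(i_{p'}-i_p)}{n}.\]
Its coordinates are positive, since they only involve indices $i_1<\cdots<i_a<i_1+n$. There are $a_j$ values of $l$ congruent to $j$ modulo $d$, and for these $\omega_l^k=\mu_j$. Grouping the linear factors accordingly exhibits the operator as the image of a point of $Y$.

Take $\kappa=\CC(Y)$, and let $(L_1',\ldots,L_d')$ be the generic point of $Y$. Its coordinates are algebraically independent. The coordinates of $L_d'\cdots L_1'$ are non-cancelling, because they are rational functions on $Y$ with positive values at the point just found.

Now let $H_o$ be the diagonal matrix with $i$th entry $t^{-m_{i-o}}$, in the notation of Section~\ref{sec:comb}, and put
\[L_j=H_{o_j+a_j}L_j'H_{o_j}^{-1},\qquad\text{so that}\qquad L=H_aL_d'\cdots L_1'H_0^{-1}.\]
This multiplies the vector $v_i$ of $L'_j$ by $t^{-m_{i-o_j}}$, so $L_j\in X_{a_j,k}(\zeta_jt^s)$. Similarly, it multiplies the vector $v_i$ of the product by $t^{-m_i}$. Every coordinate is therefore multiplied by a power of $t$, and the exponents are those in \eqref{eq:base}. Hence $(\rho^\circ,U^\circ)\in\Gamma$.

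\smallskip\noindent\textit{Step 2: $\Gamma$ is stable under promotion.}
Apply $\sigma$ to every factor of a good tuple, and hence to $L$. On the coordinates of $L$, this is a positive map tropicalizing to $\pro$. On the coordinates of $L_j$, the formula involves the complex number $\zeta_j$, which we remove as follows. Choose $\lambda_j\in\CC$ with $\lambda_j^k=\zeta_j$, and divide $x(r,u)$ by $\lambda_j^{u-r+a_j}$. This affects neither valuations nor genericity, and it turns the formula of Lemma~\ref{lem:shift} into the same formula with $z=t^s$. That map is positive with a positive inverse. By Lemma~\ref{lem:val}, the new tuple is good, and $(\pro\rho,\pro U)\in\Gamma$.

\smallskip\noindent\textit{Step 3: $\Gamma$ is stable under the crystal operators.}
Let $1\le i<k$. The quantities $w_i(L)$ and $\eta_i(L)$ do not depend on which period we assign to $L$. Also, $e_i^c$ for period $k$ equals $e_i^ce_{i+k}^c\cdots e_{i+(d-1)k}^c$ for period $n$. Indeed, each of the latter maps leaves unchanged the $2\times2$ diagonal blocks used by the others, so all use the same $\beta$.

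Apply Lemma~\ref{lem:e} to the factors, with $z_j=\zeta_jt^s$. Each $y_p$ is a complex constant times a monomial in $t$ and the coordinates. By the triangular form in Lemma~\ref{lem:e}(2), we can rescale $\xi_1,\ldots,\xi_P$ in turn by complex constants so that all these coefficients become $1$. Then $\eta_i$ is a positive function, and $e_i^t$ and $e_i^{1/t}$ are mutually inverse positive maps. In the coordinates of $L$, where $z=t^N$, they are positive without rescaling.

Lemma~\ref{lem:val} now applies on both sides. It gives
\[\eps_i(\rho)=-\val\eta_i(L)=\eps_i(U).\]
Both $\rho^{(1)}$ and $U$ have content $(\val w_1(L),\ldots,\val w_k(L))$, so $\varphi_i(\rho)=\varphi_i(U)$ as well. If $\eps_i(\rho)>0$, then $e_i^t$ produces a good tuple and $(E_i\rho,e_iU)\in\Gamma$. If $\varphi_i(\rho)>0$, then likewise $(F_i\rho,f_iU)\in\Gamma$. Promotion has finite order, so Step 2 extends these statements to $i=0$.

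\smallskip\noindent\textit{Step 4: $\Gamma$ is the graph of a bijection.}
Put $\Lambda_i=m_{i+1}-m_i$, which is $s$ if $k\mid i$ and $0$ otherwise. These numbers have sum $s$ over $\ZZ/k$ and sum $N$ over $\ZZ/n$. The tuple of Step 1 has $\val\eta_i(L)=-\Lambda_i$ for all $i$. By Theorem~\ref{thm:KR}(3), $\rho^\circ$ and $U^\circ$ are therefore the unique elements of $B_n(a\times N)$ and $B_k(R_1,\ldots,R_d)$ that admit no $\Lambda$-move.

If $\rho\in\Fix$ and $\eps_i(\rho)>\Lambda_i$, then applying $E_i$ amounts to $d$ successive $\Lambda$-moves. So every element of $\Fix$ can be taken to $\rho^\circ$ by operators $E_i$, and every $U$ can be taken to $U^\circ$ by operators $e_i$. By Steps 1 and 3, $\Gamma$ projects onto both sets.

Suppose that $(\rho,U)$ and $(\rho,U')$ lie in $\Gamma$, and choose a sequence of operators taking $\rho$ to $\rho^\circ$. By Step 3, the corresponding sequence takes both $U$ and $U'$ to elements admitting no $\Lambda$-move, hence to $U^\circ$. Thus $U=U'$. The same argument works with the two sides exchanged. So $\Gamma$ is the graph of a crystal isomorphism, computed as in Section~\ref{sec:comb}, and Lemma~\ref{lem:abc} completes the proof.
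\end{proof}

\subsection{Transposition and dilation}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $d$ divides $a$ or $N$]
Put $M=aN/d$. We first claim that there is a bijection $\Phi_0$ satisfying (a)--(c) from the \emph{standard} tableaux of shape $a\times N$ fixed by $\pro^M$ to the standard tableaux of the skew shape $(R_1,\ldots,R_d)$. This is trivial if $M=1$. If $d\mid N$, apply the case already proved with $k=M$, and restrict to content $(1,\ldots,1)$. If $d\mid a$, do this for the shape $N\times a$ and transpose. Transposition respects (a)--(c). It reverses the order of the rectangles and so produces exactly $R_1,\ldots,R_d$.

Now let $k\ge1$ be arbitrary. An element of $\Fix$ has content $\alpha$ repeated $d$ times, for a weak composition $\alpha$ of $M$ with $k$ parts. A tableau $\rho$ of this content is fixed by $\pro^k$ if and only if $\std\rho$ is fixed by $\pro^M$. A standard tableau is the standardization of a tableau of given content exactly when all its descents are partial sums of that content. For a standard tableau $V$ fixed by $\pro^M$, all blocks have the same rectification, so it suffices to test this on $V^{(1)}$ with $\alpha$. By (a), $V^{(1)}$ and $\Phi_0(V)$ have the same descents.

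We therefore obtain a bijection by letting $\Phi(\rho)$ be the tableau of content $\alpha$ with standardization $\Phi_0(\std\rho)$. Properties (a)--(c) pass through standardization by Section~\ref{sec:tableaux}. Uniqueness is Lemma~\ref{lem:abc} for $k\ge2$, and for $k=1$ the target has one element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $d$ divides neither $a$ nor $N$]
Write $a=da'+a''$ with $0<a''<d$, and suppose that $\rho\in\Fix$. Multiplying all entries by $d$ gives a fixed point $d\rho$ of height $dN$. By homogeneity of the tropical formulas, this dilation commutes with promotion and with moving to an end of a string.

Apply Theorem~\ref{thm:main} in height $dN$, together with Theorem~\ref{thm:KR}(2). After changing $\rho$, we may assume that $\Phi(d\rho)$ is the top element. (For $k=1$ this is automatic.) Then in each block of $\rho$, the first $a'$ letters occur in every column, and the letters after $a'+1$ do not occur at all.

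Removing an unused letter from each block of the alphabet turns a fixed point of $\pro^k$ into a fixed point of $\pro^{k-1}$. By applying $\theta$, we see that the same holds for a letter that occurs in every column. After these removals, we have an element of $\RPP([a'']\times[d-a''],N)$ fixed by $\pro$. Its dilation by $d$ is the unique fixed point of height $dN$, by the case $k=1$. That fixed point is $(r,u)\mapsto N(u-r+a'')$, since every toggle fixes this function. It takes the value $N$ at $(a'',1)$, so $d\mid N$, a contradiction.
\end{proof}

\section{A type \emph{A} example}

Take $a=b=3$, $N=2$, $k=3$, and $d=2$. Then $R_1$ is a column of two boxes and $R_2$ is a single box. We write a tableau by listing its columns. Equation \eqref{eq:base} gives $\rho^\circ=123|456$ and $U^\circ=(12,3)$. The operator $f_0$ sends $\rho^\circ$ to $123|145$, and $f_3$ sends this to $124|145$. Hence
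\[\Phi(124|145)=f_0(12,3)=(12,1).\]
All nine fixed points of $\pro^3$ are shown below with their images. Promotion moves cyclically along each row.
\[\begin{array}{lll}
123|456\mapsto(12,3)\quad&125|346\mapsto(13,2)\quad&134|256\mapsto(23,1)\\[2pt]
124|145\mapsto(12,1)&136|346\mapsto(13,3)&235|256\mapsto(23,2)\\[2pt]
125|245\mapsto(12,2)&134|146\mapsto(13,1)&236|356\mapsto(23,3)
\end{array}\]
The first row consists of the three standard tableaux fixed by $\pro^3$.

\section{The correspondence with ribbon tableaux}

\begin{corollary}\label{cor:ribbon}
Let $\alpha$ be a weak composition with $k$ parts. The map $\Phi$ induces a bijection from the tableaux of shape $a\times N$ that are fixed by $\pro^k$ and have content $\alpha$ repeated $d$ times, to the semistandard $d$-ribbon tableaux of shape $a\times N$ and content $\alpha$. In particular, fixed standard tableaux correspond to standard ribbon tableaux.
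\end{corollary}

\begin{proof}
Let $\zeta$ be a primitive $d$th root of unity, with $d\ge2$. The sum of $\zeta^{j-i}$ over the boxes $(i,j)$ of a $d$-ribbon is zero. Over the rectangle, this sum vanishes only if $d$ divides $a$ or $N$, so otherwise both sets are empty. If $d$ divides $a$ or $N$, placing $N,N+1,\ldots,N+a-1$ on an abacus with $d$ runners shows that the rectangle has empty $d$-core and has $d$-quotient $R_1,\ldots,R_d$, up to order. Compose $\Phi$ with the content-preserving bijection of Stanton and White \cite{StW} between tuples of tableaux on the $d$-quotient and ribbon tableaux.
\end{proof}

This proves the second assertion of Theorem~\ref{thm:rhoades}, and the first follows from it. Up to a power of $q$, the product there is $s_{a\times N}(1,q,\ldots,q^{n-1})$. By Littlewood's formula \cite[I.5, Example 24]{Mac}, its absolute value at $\zeta$ is the number of ribbon tableaux. When $d$ divides $a$ or $N$, the exponents in the numerator and denominator can be matched in congruent pairs, so the value is positive.

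\section{The type \emph{D} correspondences}\label{sec:D}

Let $\sS_a$ be the shifted staircase with $a(a+1)/2$ elements, the minuscule poset for a spin vertex of $D_{a+1}$. Its Coxeter number is $n=2a$. Its reverse plane partitions are those of the square $[a]\times[a]$ that are fixed by the reflection $\operatorname{Tr}$ exchanging files $i$ and $n-i$. The middle file of the square is the union of the files of the two spin vertices. So we may take promotion on $\sS_a$ to be the restriction of
\[\pro_D=T_a(T_{a-1}T_{a+1})\cdots(T_1T_{n-1}).\]
A version of the next lemma for rowmotion is due to Hopkins \cite{Hop2}.

\begin{lemma}\label{lem:D}
Let $\iota=\theta\pro^a$. There is a product $\Delta$ of the $T_i$ such that $\Delta\pro=\pro_D\Delta$ and $\Delta\iota=\operatorname{Tr}\Delta$ on $\RPP([a]\times[a],N)$.
\end{lemma}

\begin{proof}
For $i\le j\le i+n$, let $\gamma(i,j)$ be the multiset of entries of $\pro^i\rho$ in file $j-i$, which is empty if $j-i$ is $0$ or $n$. By the definition of $\pro$, toggling between $\gamma(i+1,j)$ and $\gamma(i,j+1)$ exchanges $\gamma(i,j)$ and $\gamma(i+1,j+1)$. So a fixed product $\Delta$ of the $T_i$ takes $\rho$ to the reverse plane partition with files
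\[\gamma(0,1),\ldots,\gamma(0,a),\ \gamma(-1,a),\ldots,\gamma(1-a,a).\]
The toggles in $\pro_D$ replace each $\gamma(i,j)$ in this list by $\gamma(i+1,j+1)$, working inward from the two ends. This is the first identity.

Evacuation has files $\gamma(n-1,n),\ldots,\gamma(1,n)$. Applying \eqref{eq:evac} to $\pro^i\rho$ shows that $\gamma(j,i+n)$ is obtained from $\gamma(i,j)$ by $x\mapsto N-x$. The map $\theta$ also acts on each file by $x\mapsto N-x$. Hence $\iota$ replaces $\gamma(i,j)$ by $\gamma(j-a,i+a)$, which reverses the displayed list.
\end{proof}

\begin{theorem}\label{thm:D}
Let $2a=dk$. The map $\Phi$ induces a bijection from the fixed points of $\pro_D^k$ on $\RPP(\sS_a,N)$ to the following set.
\begin{enumerate}
\item If $d$ is odd,
\[\RPP(\sS_{k/2},N'_0)\times\prod_{j=1}^{(d-1)/2}\RPP([k/2]\times[k/2],N'_j),\]
where $N=N'_0+2\sum_{j\ge1}N'_j$ and all the $N'_j$ differ by at most one.
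\item If $d$, $k$, and $N$ are even,
\[\prod_{j=1}^{d/2}\RPP([k/2]\times[k/2],N'_j),\]
where $N=2\sum_jN'_j$ and the $N'_j$ differ by at most one.
\item If $k$ is odd and $d\mid N$,
\[\RPP\big([(k-1)/2]\times[(k+1)/2],N/d\big)^{d/2}.\]
\end{enumerate}
In all other cases there are no fixed points.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:D}, we must find the fixed points of $\iota$ on $\Fix$, with $b=a$. If $k$ is odd, then $d\nmid a$, so $\Fix$ is empty unless $d\mid N$. If $d$ is even, then $k\mid a$ and $\iota=\theta$ on $\Fix$. Every letter of a tableau fixed by $\theta$ occurs $N/2$ times, so $N$ must be even. This proves the last assertion. If $k=1$ and $d\mid N$, then $\Fix$ is a single point, so we assume $k\ge2$.

In each of the three cases, we can reorder the rectangles, by Theorem~\ref{thm:KR}(1), so that $R_j$ and $R_{d+1-j}$ have the same width and have heights summing to $k$. Indeed, in (1) and (2) all heights are $k/2$, and the number of widths occurring an odd number of times is one and zero, respectively. In (3) the widths are equal, and each of the heights $(k\pm1)/2$ occurs $d/2$ times. We then have an involution
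\[\iota'(U_1,\ldots,U_d)=(\theta\pro^aU_d,\ldots,\theta\pro^aU_1).\]
Both $\iota'$ and $\Phi\iota\Phi^{-1}$ carry $e_i$ to $f_{i-a}$ for every $i$. They are equal, because the crystal has no nontrivial automorphism.

A fixed point of $\iota'$ is a free choice of the first $\lfloor d/2\rfloor$ factors, together with, for odd $d$, a middle factor fixed by $\theta\pro^a=\theta\pro^{k/2}$. By Lemma~\ref{lem:D}, such a middle factor is a reverse plane partition of $\sS_{k/2}$.
\end{proof}

The remaining classical family, the double-tailed diamond with $h$ elements, is elementary. Let $x$ and $x'$ be the values at its two incomparable elements. List $N$, the $h$ values, and $0$ in decreasing order. Record $\delta=x-x'$, together with the $h$ consecutive differences other than $|\delta|$. Promotion, with the two incomparable elements toggled consecutively, negates $\delta$ and permutes the $h$ differences by a product of all the adjacent transpositions, hence by an $h$-cycle. If $h=dk$, a fixed point of $\pro^k$ is therefore a tuple
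\[(c_1,\ldots,c_k,\delta)\in\ZZ_{\ge0}^k\times\ZZ\qquad\text{with}\qquad d(c_1+\cdots+c_k)+|\delta|=N,\]
where $\delta=0$ if $k$ is odd.

\begin{remark}\label{rem:E}
A description in type $E_7$ would have to take a different form. For $N=2s$, the cyclic sieving formula of \cite{Hop1,Rush} gives the number of fixed points of $\pro^9$ as $\prod_r(s+r)/r$, where $r$ runs through $1,2,3,3,4,4,5,5,6,6,7,8$. These are not the ranks of the elements of any disjoint union of minuscule posets. We leave open the problem of constructing the fixed points in types $E_6$ and $E_7$.
\end{remark}

\end{document}
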